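\documentclass[11pt]{article}
\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\opn}[1]{|\!|\!|#1|\!|\!|_\infty}
\newcommand{\mx}[1]{\|#1\|_{\ell_\infty}}
\newcommand{\one}[1]{\|#1\|_{\ell_1}}
\newcommand{\rc}[1]{\widehat{[#1]}}
\newcommand{\mf}{\mathfrak}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathsf E}

\title{A Lindeberg proof of the asymptotic mixed normality of the de-biased graphical Lasso for high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

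\begin{document}
\maketitle

\begin{abstract}
Koike showed that the de-biased weighted graphical Lasso based on realized covariances is asymptotically mixed normal, uniformly over hyperrectangles. His proof rests on a high-dimensional limit theory for multiple Skorohod integrals. This paper gives a short direct proof of the full theorem, with the same growth condition $(\log d)^{13}/n\to0$. We replace the sampling intervals one at a time by conditionally Gaussian terms, in an order that makes it unnecessary to differentiate the statistic. Each replacement uses only Taylor's formula, It\^o's formula and the duality between the It\^o integral and the Malliavin derivative.

\vspace{3mm}
\noindent\textit{Keywords}: asymptotic mixed normality; factor model; graphical Lasso; Lindeberg's method; realized covariance.
\end{abstract}

\section{Introduction}

Intraday prices of many assets are usually described by a high-dimensional semimartingale, whose quadratic covariation has to be estimated from discrete observations. Several forms of regularization have been studied for this problem. \citet{WZ} use banding and thresholding, \citet{FFX} exploit observable factors, and \citet{BNS} estimate a sparse precision matrix by the graphical Lasso. For confidence regions and tests one also needs a distributional approximation. In the i.i.d.\ case, \citet{JvdG15,JvdG18} obtain one by removing the bias of the graphical Lasso.

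\citet{K20} carried this program over to high-frequency data. His main result \cite[Theorem 4.2]{K20} approximates the joint law of all entries of the de-biased estimator by a Gaussian mixture.\footnote{Statement numbers for \cite{K20} refer to the arXiv version.} The leading term of the estimation error is $-\Theta S\Theta$, where $S$ is the normalized error of the realized covariance matrix and $\Theta$ is the precision matrix. Although $S$ is the terminal value of a martingale, both $\Theta$ and the asymptotic covariance of $S$ are random and depend on the entire path. High-dimensional martingale limit theorems such as \cite{BO,SS} need a nearly deterministic quadratic variation, so they do not apply. The proof in \cite{K20} therefore imports the main application of \cite{K19}. That paper develops an interpolation method for vectors of multiple Skorohod integrals, building on \cite{NNP,NY}, and its use requires estimates for a family of contractions of Malliavin derivatives of $S$.

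Our purpose is to prove Koike's theorem without this theory. We write $S=\xi_1+\dots+\xi_n$, with one term for each sampling interval, and apply Lindeberg's method. When $\xi_h$ is replaced, the rest of the sum is
\[
\xi_1+\dots+\xi_{h-1}+\gamma_{h+1}+\dots+\gamma_n,
\]
where the $\gamma_j$ are conditionally Gaussian. The earlier terms do not depend on the Brownian increments in the $h$-th interval. The later terms can be written as explicit integrals of the volatility against an independent noise, so they inherit its smoothness. Since $\xi_h$ is $\sqrt n$ times a double It\^o integral over an interval of length $1/n$, two integrations by parts show that its correlation with a smooth function of the rest is of order $n^{-3/2}$. This is the order of the usual Taylor remainder. No Skorohod integral appears, $S$ is never differentiated, and three derivatives of the test function suffice.

The individual devices are known. Lindeberg's method with conditionally Gaussian increments is applied to high-dimensional martingales by \citet{BO}, and our smoothing of indicators is that of \citet{CCK13}. Repeated integration by parts also underlies \cite{NNP,K19}, and its use on a single discretization interval is familiar from the weak error analysis of Euler schemes \cite{CKL}. Our contribution is to combine them so that random covariances and anticipating weights cost nothing beyond the classical remainder. We also prove the statistical steps in full and use no lemma of \cite{K20,K19}. Apart from textbook stochastic calculus, we quote only the order of the Burkholder--Davis--Gundy constant and Nazarov's inequality.

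Section \ref{sec:abs} states a deterministic expansion of the estimator and the comparison inequality that replaces \cite{K19}. Section \ref{sec:fac} treats the estimation of the factor loadings, and Section \ref{sec:main} states the theorem. The proofs occupy the Appendix.

\section*{Notation}

Let $d\ge2$ and $L:=4+\log d$. For a vector or array $A$, we write $|A|$ for the Euclidean norm, and $\one A$ and $\mx A$ for the sum and the maximum of the absolute values of the entries. For a matrix, $\opn A$ is the largest absolute row sum, $A^-:=A-\diag(A)$, and $s(A)$ is the number of non-zero entries of $A^-$. The identity matrix is $\Id$, and $\preceq$ is the positive semidefinite order. We identify $d\times d$ matrices with vectors in $\R^{d^2}$, whose coordinates are labelled by pairs $a=(i,j)$. Inequalities between vectors are coordinatewise, and $\|\cdot\|_p$ is the $L^p$-norm.

We work on a stochastic basis $(\Omega,\F,(\F_t)_{t\in[0,1]},P)$ with a $d'$-dimensional standard Wiener process $W$. All objects may depend on $n$. Put $t_h:=h/n$, $I_h:=(t_{h-1},t_h]$, $\Delta_hU:=U_{t_h}-U_{t_{h-1}}$ and $\rc{U,V}:=\sum_{h=1}^n\Delta_hU(\Delta_hV)^\top$. The vector $\zeta$ is standard Gaussian in $\R^{d^2}$ and independent of $\F$.

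The Malliavin derivative with respect to $W$ is denoted by $D$, and $\mathbb D_{k,\infty}=\bigcap_p\mathbb D_{k,p}$ are the usual Sobolev spaces of functionals of $W$ \cite{Nu}. For scalar or vector-valued $F\in\mathbb D_{2,\infty}$ we set
\[
|F|_{s,t}:=|F|+|D_sF|+|D_tF|+|D_{s,t}F|.
\]
The product rule gives $|F\cdot G|_{s,t}\le|F|_{s,t}|G|_{s,t}$. Bounds on derivatives are understood almost everywhere.

\section{Estimators and abstract results}\label{sec:abs}

\subsection{Linearization}

Let $\Sigma$ be a positive definite $d\times d$ matrix with inverse $\Theta$, and let $\hat\Sigma$ be a positive semidefinite estimate of $\Sigma$. For $\lambda>0$, the weighted graphical Lasso $\hat\Theta$ minimizes
\begin{equation}\label{lasso}
\tr(\Theta'\hat\Sigma)-\log\det\Theta'+\lambda\sum_{i\ne j}\sqrt{\hat\Sigma^{ii}\hat\Sigma^{jj}}\,|\Theta'^{ij}|
\end{equation}
over positive definite $\Theta'$. Its de-biased version is $\hat\Theta-\Gamma$, where $\Gamma:=\hat\Theta\hat\Sigma\hat\Theta-\hat\Theta$.

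\begin{lemma}\label{lem:lasso}
For every $\kappa\ge1$ there are $\delta,C>0$ with the following property. Put $s:=s(\Theta)\vee1$ and suppose that $\mx\Sigma\le\kappa$, $\opn\Theta\le\kappa$, $\mx{\hat\Sigma-\Sigma}\le\delta\lambda$ and $s\lambda\le\delta$. Then \eqref{lasso} has a unique minimizer, and
\[
\mx{\hat\Theta-\Gamma-\Theta+\Theta(\hat\Sigma-\Sigma)\Theta}\le Cs\lambda^2.
\]
\end{lemma}

\begin{rmk}
Expansions of this type are due to \citet{JvdG15,JvdG18}, and the passage to correlation matrices in the proof goes back to \cite{RBLZ}. We start from the first-order condition, as in \cite{HZ,LW}. This avoids the localized oracle inequality used in \cite{K20}.
\end{rmk}

\subsection{Mixed normal approximation}\label{sec:comp}

Let $M_t=\int_0^t\sigma_sdW_s$, where $\sigma$ is a progressively measurable $d\times d'$ matrix process with rows $\sigma^i$. Put $c_t:=\sigma_t\sigma_t^\top$, $\bar c_h:=\int_{I_h}c_tdt$ and
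\begin{equation}\label{SC}
S:=\sqrt n\bigl(\rc{M,M}-[M,M]_1\bigr),\qquad
\mf C:=\sum_{h=1}^n\mf C_h,\qquad
\mf C_h^{(i,j),(k,l)}:=n\bigl(\bar c_h^{ik}\bar c_h^{jl}+\bar c_h^{il}\bar c_h^{jk}\bigr).
\end{equation}
For $f\in C^3(\R^m)$ define $\|f\|_*:=\sum_{j=1}^3\sup_x\one{\nabla^jf(x)}$. The next inequality is the core of the paper. The matrix $\Xi$ in it may depend on the whole path of $W$.

\begin{proposition}\label{prop:comp}
Let $L\le\sqrt n$ and let $\Xi$ be a random $m\times d^2$ matrix. Suppose that the $\sigma^i_v$ and the entries of $\Xi$ belong to $\mathbb D_{2,\infty}$, and that
\begin{equation}\label{reg}
|\sigma_v^i|_{s,t}\le\kappa,\qquad\sum_a|\Xi^{ka}|_{s,t}\le\kappa
\end{equation}
for a constant $\kappa$ and all $i,k$ and $s,t,v\in[0,1]$. Then there is a constant $C$, depending only on $\kappa$, such that for every bounded $f\in C^3(\R^m)$,
\[
\bigl|\E f(\Xi S)-\E f(\Xi\mf C^{1/2}\zeta)\bigr|\le C\|f\|_*\frac{L^3}{\sqrt n}.
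\]
\end{proposition}

\section{Factor structure}\label{sec:fac}

We now describe the model of \cite{K20}. A $d$-dimensional process $Y$ and an $r$-dimensional factor $X$ are observed at $t_0,\dots,t_n$. They satisfy $Y=\beta X+Z$ with a non-random matrix $\beta$ and $[Z,X]_1=0$, where
\[
dZ_t=\mu_tdt+\sigma_tdW_t,\qquad dX_t=\tilde\mu_tdt+\tilde\sigma_tdW_t
\]
and the coefficients are progressively measurable. The matrices $\Sigma_Z:=[Z,Z]_1$ and $\Sigma_X:=[X,X]_1$ are a.s.\ invertible, and the target is $\Theta_Z:=\Sigma_Z^{-1}$. The initial estimator is
\[
\hat\Sigma_Z:=\rc{Y,Y}-\rc{Y,X}\,\rc{X,X}^{-1}\rc{X,Y}.
\]
Here and below, an estimator may be defined arbitrarily on the event where its formula does not determine it. We assume the following.

\begin{enumerate}[label={[A\arabic*]}]
\item\label{A1} For all $n,\nu\in\mathbb N$ there are an event $\Omega_n(\nu)$ and progressively measurable processes $\mu(\nu),\tilde\mu(\nu),\sigma(\nu),\tilde\sigma(\nu)$ that coincide with $\mu,\tilde\mu,\sigma,\tilde\sigma$ on $\Omega_n(\nu)$. Their rows are bounded in Euclidean norm by a constant $C_\nu$ independent of $n$, and $\lim_{\nu\to\infty}\limsup_{n\to\infty}P(\Omega_n(\nu)^c)=0$.
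\item\label{A2} $\mu(\nu)^i_t\in\mathbb D_{1,\infty}$ and $|D_s\mu(\nu)_t^i|\le C_\nu$ for all $i,s,t$.
\item\label{A3} $1/\Lambda_{\min}(\Sigma_X)=O_p(1)$, where $\Lambda_{\min}$ is the smallest eigenvalue.
\item\label{A4} $r=O(d)$ and $(\log d)^{13}/n\to0$.
\end{enumerate}

A stochastic order holds \emph{on $\Omega_n(\nu)$} if it holds after multiplication by the indicator of this event. A property holds \emph{with high probability on $\Omega_n(\nu)$} if the probability that $\Omega_n(\nu)$ occurs and the property fails tends to zero.

\begin{proposition}\label{prop:fac}
Assume \ref{A1}--\ref{A4} and $r\sqrt{L/n}\to0$. Fix $\nu$ and define $S$ by \eqref{SC} with $\sigma(\nu)$ in place of $\sigma$. Then, on $\Omega_n(\nu)$, the matrix $\hat\Sigma_Z$ is well defined and positive semidefinite with high probability, and
\[
\mx{\sqrt n(\hat\Sigma_Z-\Sigma_Z)-S}=O_p\left(\frac{r+L\log(dn)}{\sqrt n}\right)=o_p(L^{-1/2}).
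\]
\end{proposition}

\begin{rmk}
An entrywise argument, as in \cite[Lemma C.2]{K20}, gives the bound $rL/\sqrt n$. Under the hypotheses of Theorem \ref{thm} below, this is $o(L^{-1/2})$ if $r=O(s_n)$, but not for every admissible $r$. To cover the whole stated range we add a short self-normalization argument (Step 3 of Appendix \ref{app:fac}). That step can be skipped when $r=O(s_n)$.
\end{rmk}

\section{Application to realized covariance matrix}\label{sec:main}

Let $\hat\Theta_Z$ and $\Gamma_Z$ be the matrices $\hat\Theta$ and $\Gamma$ of Section \ref{sec:abs} computed from $\hat\Sigma_Z$, with a positive and possibly random penalty $\lambda_n$. Define $\mf C$ by \eqref{SC} from the volatility $\sigma$ of $Z$, and set
\[
\mf V:=(\Theta_Z\otimes\Theta_Z)\mf C(\Theta_Z\otimes\Theta_Z),\qquad\mf S:=\diag(\mf V)^{1/2}.
\]
We write $\Sigma_Z(\nu),\Theta_Z(\nu),\mf C(\nu),\mf V(\nu)$ for the corresponding objects built from $\sigma(\nu)$. The remaining assumptions are these.

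\begin{enumerate}[label={[B\arabic*]}]
\item\label{B1} $\sigma(\nu)^i_v\in\mathbb D_{2,\infty}$ and $|\sigma(\nu)^i_v|_{s,t}\le C_\nu$ for all $i,s,t,v$. Moreover, $\Sigma_Z(\nu)$ is a.s.\ invertible, and $\Theta_Z(\nu)^{ii}\le C_\nu$ and $\mf V(\nu)^{aa}\ge1/C_\nu$ for all $i,a$.
\item\label{B2} The sets $\mathcal N_j:=\{i:\Theta_Z^{ij}\ne0\}$ are non-random, and $\max_j\#\mathcal N_j=O(1)$.
\item\label{B3} $s(\Theta_Z)=O_p(s_n)$ for a sequence $s_n\ge1$.
\end{enumerate}

\begin{theorem}[{\citet[Theorem 4.2]{K20}}]\label{thm}
Assume \ref{A1}--\ref{A4} and \ref{B1}--\ref{B3}. Suppose that
\[
\lambda_n^{-1}\sqrt{(\log d)/n}\to^p0,\qquad(s_n+r)\lambda_n\to^p0,\qquad\lambda_n^2s_n\sqrt{n\log d}\to^p0.
\]
Put $T:=\sqrt n(\hat\Theta_Z-\Gamma_Z-\Theta_Z)\in\R^{d^2}$. Then, as $n\to\infty$,
\begin{align*}
&\sup_A\bigl|P(T\in A)-P(\mf V^{1/2}\zeta\in A)\bigr|\to0,\\
&\sup_A\bigl|P(\mf S^{-1}T\in A)-P(\mf S^{-1}\mf V^{1/2}\zeta\in A)\bigr|\to0,
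\end{align*}
where $A$ ranges over all closed hyperrectangles in $\R^{d^2}$, bounded or not.
\end{theorem}

\begin{rmk}
Our hypotheses are all among those of \cite{K20}. Conditions \ref{A1}, \ref{A2} and \ref{B1} together are [F1] there, \ref{B2} is [F2], \ref{A4} is [F3], \ref{B3} is [C4], and \ref{A3} is part of [C3]. The further conditions [C1] and [C2] imposed there are not needed.
\end{rmk}

\begin{rmk}
Condition \ref{B2} makes $\Theta_Z(\nu)$ sparse on $\Omega_n(\nu)$, but says nothing about it elsewhere. For this reason we do not differentiate $\Theta_Z(\nu)$, as is done in \cite[Lemmas D.6--D.7]{K20}. We use instead the elementary fact that each column of a sparse precision matrix is obtained by inverting a small submatrix.
\end{rmk}

\section{Conclusion}

We have derived the asymptotic mixed normality of the de-biased graphical Lasso from one Lindeberg comparison. Malliavin calculus enters only through first and second derivatives of the coefficients and the weights. The exponent $13$ now has a simple origin. The third-order Taylor remainder contributes $L^3/\sqrt n$ and the smoothed indicator contributes $L^{7/2}$, while the terms caused by the randomness of the volatility and of $\Theta_Z$ are smaller. We have not tried to lower this exponent.

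\appendix
\section*{Appendix: Proofs}

\section{Basic inequalities}

We use the following known results.
\begin{enumerate}[label=(\roman*)]
\item \emph{Burkholder--Davis--Gundy (BDG) inequality} \cite[Proposition 4.2]{BY}. For a continuous martingale $N$ with $N_0=0$ and $p\ge2$, we have $\|\sup_{t\le1}|N_t|\|_p\le C\sqrt p\,\|[N,N]_1^{1/2}\|_p$ with a universal constant $C$.
\item \emph{Duality and the Clark--Ocone formula} \cite[Section 1.3]{Nu}. If $F\in\mathbb D_{1,2}$ and $v$ is progressively measurable with $\E\int_0^1|v_t|^2dt<\infty$, then
\begin{equation}\label{dual}
\E\Bigl[F\int_0^1v_t\cdot dW_t\Bigr]=\int_0^1\E[v_t\cdot D_tF]\,dt.
\end{equation}
Moreover, $F=\E F+\int_0^1\E[D_tF\mid\F_t]\cdot dW_t$.
\item \emph{Nazarov's inequality} (\cite[Lemma A.1]{CCK17}, \cite{CCKn}). If $G$ is centered Gaussian in $\R^m$ with all variances at least $b^2>0$, then $P(G\le y+\epsilon)-P(G\le y)\le(\epsilon/b)(\sqrt{2\log m}+2)$ for all $y\in\R^m$ and $\epsilon>0$.
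\end{enumerate}
We also use $\|\max_{j\le N}|F_j|\|_p\le N^{1/p}\max_j\|F_j\|_p$. With $p=L$, this shows that \emph{a maximum over $O(d^2)$ indices costs only a constant factor in $\|\cdot\|_L$}. We apply this without further comment.

Let $M=\int\sigma dW$ have any dimension, with $|\sigma_t^i|\le\kappa$ and $c=\sigma\sigma^\top$. For $t\in I_h$ put
\[
\eta_t:=\sqrt n(M_t-M_{t_{h-1}}),\qquad u_t^{ij}:=\eta_t^i\sigma_t^j+\eta_t^j\sigma_t^i,\qquad w_t:=h-nt\in[0,1].
\]
By It\^o's formula,
\begin{equation}\label{xi}
\xi(t):=\int_{t_{h-1}}^tu_s\cdot dW_s=\frac1{\sqrt n}\Bigl(\eta_t\eta_t^\top-n\int_{t_{h-1}}^tc_sds\Bigr).
\end{equation}
Thus $S=\sum_h\xi_h$ with $\xi_h:=\xi(t_h)$. For a non-random function $v$ put $S(v):=\int_0^1v_tu_t\cdot dW_t$. Integrating \eqref{xi} in $t$ gives
\begin{equation}\label{B}
B:=\int_0^1\eta_t\eta_t^\top dt=\int_0^1w_tc_tdt+\frac{S(w)}{\sqrt n}.
\end{equation}

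\begin{lemma}\label{lem:mom}
Let $L\le\sqrt n$, $p\ge2$ and $|v|\le1$. With $C$ depending only on $\kappa$,
\[
\Bigl\|\sup_{t\in I_h}|\eta_t^i|\Bigr\|_p\le C\sqrt p,\qquad
\|\xi^{ij}(t)\|_L\le\frac{CL}{\sqrt n},\qquad
\|B^{ii}\|_L\le C,\qquad
\|S^{ij}(v)\|_L\le C\sqrt L.
\]
\end{lemma}

\begin{proof}
The first bound is the BDG inequality, and the second follows from it by \eqref{xi}. The BDG inequality also gives
\[
\|S^{ij}(v)\|_L\le C\sqrt L\max_k\|B^{kk}\|_L^{1/2}.
\]
The first bound implies $\|B^{kk}\|_L\le CL$, so $\|S^{ij}(w)\|_L\le CL\le C\sqrt n$. Now \eqref{B} yields the third bound, and inserting it in the last display yields the fourth.
\end{proof}

\section{Proofs for Section \ref{sec:abs}}

In this appendix $C$ depends only on $\kappa$.

\subsection{Proof of Lemma \ref{lem:lasso}}

Put $V:=\diag(\Sigma)^{1/2}$, $R:=V^{-1}\Sigma V^{-1}$ and $K:=R^{-1}=V\Theta V$. Define $\hat V$ and $\hat R$ in the same way from $\hat\Sigma$. We have $1/\kappa\le1/\Theta^{ii}\le\Sigma^{ii}\le\kappa$ and $\opn K\le\kappa^2$. For small $\delta$ it follows that $\mx{\hat V^{-1}-V^{-1}}\le C\lambda$ and $\mx{\hat R-R}\le\lambda/2$.

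The substitution $K'=\hat V\Theta'\hat V$ turns \eqref{lasso}, up to a constant, into $\tr(K'\hat R)-\log\det K'+\lambda\one{K'^-}$. This function is strictly convex. It is at least $\lambda\tr K'-\log\det K'$, because $\lambda\le1$ and $\hat R$ is a correlation matrix. Hence it has a unique minimizer $\hat K=\hat V\hat\Theta\hat V$. The first-order condition is
\begin{equation}\label{kkt}
\hat K^{-1}=\hat R+\lambda A,\qquad\diag(A)=0,\quad\mx A\le1,\quad\tr(A\hat K)=\one{\hat K^-}.
\end{equation}

Let $\Delta:=\hat K-K$ and $x:=|\Delta|$. The eigenvalues of $K$ and $\hat K$ are at most $\kappa^2$ and $\kappa^2+x$, respectively. Since $R\Delta\hat K^{-1}=R-\hat K^{-1}$ and $\diag(R-\hat R)=0$, \eqref{kkt} gives
\[
\frac{x^2}{\kappa^2(\kappa^2+x)}\le\tr(R\Delta\hat K^{-1}\Delta)=\tr\bigl((R-\hat R-\lambda A)\Delta\bigr)
\le\frac\lambda2\one{\Delta^-}+\lambda\bigl(\one{K^-}-\one{\hat K^-}\bigr).
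\]
Splitting the entries according to the support of $K^-$ shows that $\one{K^-}-\one{\hat K^-}\le2\sqrt s\,x-\one{\Delta^-}$. Therefore
\[
\frac{x^2}{\kappa^2(\kappa^2+x)}+\frac\lambda2\one{\Delta^-}\le2\lambda\sqrt s\,x.
\]
If $4\kappa^2\delta\le1$, this implies $x\le4\kappa^4\sqrt s\lambda$ and then $\one{\Delta^-}\le16\kappa^4s\lambda$. Thus $\opn\Delta\le x+\one{\Delta^-}\le Cs\lambda$. Returning to the original scale, we get $\opn{\hat\Theta-\Theta}\le Cs\lambda$ and $\opn{\hat\Theta}\le C$.

Finally, $\mx{\hat\Sigma-\hat\Theta^{-1}}\le C\lambda$ by \eqref{kkt}. The lemma follows from the identity
\[
\hat\Theta-\Gamma-\Theta+\Theta(\hat\Sigma-\Sigma)\Theta
=-\Theta(\hat\Sigma-\Sigma)(\hat\Theta-\Theta)-(\hat\Theta-\Theta)(\hat\Sigma-\hat\Theta^{-1})\hat\Theta
\]
and the inequality $\mx{A_1A_2A_3}\le\opn{A_1}\mx{A_2}\opn{A_3^\top}$.\qed

\subsection{Proof of Proposition \ref{prop:comp}}

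\emph{Step 1: the Gaussian terms.} Let $W'$ be a $d'\times d'$ matrix of independent Brownian sheets on $[0,1]^2$, independent of $\F$. Define
\[
\gamma_h:=\sqrt{n/2}\,(G_h+G_h^\top),\qquad G_h:=\iint_{I_h\times I_h}\sigma_x\,W'(dx,dy)\,\sigma_y^\top.
\]
We have $\E[G_h^{ij}G_h^{kl}\mid\F]=\bar c_h^{ik}\bar c_h^{jl}$. So, given $\F$, the $\gamma_h$ are independent and centered Gaussian with covariance matrices $\mf C_h$. In particular $\|\gamma_h^a\|_L\le C\sqrt{L/n}$, and we may replace $\mf C^{1/2}\zeta$ by $\sum_h\gamma_h$.

The derivative $D$ acts on $W$ only and passes under the $W'$-integral. Let $F:=\sum_{j>h}\gamma_j^a$. By \eqref{reg}, each of $F$, $D_tF$ and $D_{s,t}F$ is the $W'$-integral of an $\F$-measurable function that has Euclidean norm at most $C\sqrt n$ and vanishes outside a set of area $1/n$. Each is therefore conditionally Gaussian, with conditional mean squared norm at most $C$. Hence
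\begin{equation}\label{gam}
\Bigl\|\,\Bigl|\sum_{j>h}\gamma_j^a\Bigr|_{s,t}\Bigr\|_L\le C\sqrt L.
\end{equation}

\emph{Step 2: one replacement.} Fix $h$ and put
\[
g(x):=f(\Xi x),\qquad U:=\sum_{j<h}\xi_j+\sum_{j>h}\gamma_j,\qquad H_a:=\partial_ag(U),\qquad H_{ab}:=\partial_a\partial_bg(U).
\]
By telescoping over $h$, it suffices to bound $\E[g(U+\xi_h)-g(U+\gamma_h)]$ by $C\|f\|_*L^3n^{-3/2}$. We expand both terms at $U$. Given $\F$, the vector $\gamma_h$ is independent of $U$. Moreover, $\mx{\Xi x}\le\kappa\mx x$ and $\E[\mx{\xi_h}^3+\mx{\gamma_h}^3]\le CL^3n^{-3/2}$. Thus
\begin{equation}\label{taylor}
\E[g(U+\xi_h)-g(U+\gamma_h)]=\sum_a\E[\xi_h^aH_a]+\frac12\sum_{a,b}\E[(\xi_h^a\xi_h^b-\mf C_h^{ab})H_{ab}]+O(\|f\|_*L^3n^{-3/2}).
\end{equation}

From now on $s,t\in I_h$. \emph{For derivatives at these times, $\xi_1,\dots,\xi_{h-1}$ are constants.} Formally, we condition on $\F_{t_{h-1}}$ and $W'$, and apply \eqref{dual} to the increments of $W$ after $t_{h-1}$. By Lemma \ref{lem:mom} and \eqref{gam}, the variable $\rho:=1+\max_a|U^a|_{s,t}$ satisfies $\|\rho\|_4\le C\sqrt L$. By \eqref{reg}, $|(\Xi U)^k|_{s,t}\le\kappa\rho$ for all $k$. Since
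\[
H_a=\sum_k\Xi^{ka}\partial_kf(\Xi U),\qquad H_{ab}=\sum_{k,l}\Xi^{ka}\Xi^{lb}\partial_k\partial_lf(\Xi U),
\]
the chain rule and \eqref{reg} bound both sums below by $C\|f\|_*\rho^2$. Consequently
\begin{equation}\label{H}
\Bigl\|\sum_a|H_a|_{s,t}\Bigr\|_2+\Bigl\|\sum_{a,b}\bigl(|H_{ab}|+|D_tH_{ab}|\bigr)\Bigr\|_2\le C\|f\|_*L.
\end{equation}

\emph{Step 3: the linear term.} For $a=(i,j)$, the variable $\xi_h^a$ is the sum of $\int_{I_h}\eta_t^i\sigma_t^j\cdot dW_t$ and the same integral with $i$ and $j$ exchanged. Applying \eqref{dual} twice gives
\begin{align*}
\E\Bigl[H_a\int_{I_h}\eta_t^i\sigma_t^j\cdot dW_t\Bigr]
&=\int_{I_h}\E[\eta_t^i\,\sigma_t^j\cdot D_tH_a]\,dt\\
&=\sqrt n\int_{I_h}\int_{t_{h-1}}^t\E\bigl[\sigma_s^i\cdot D_s(\sigma_t^j\cdot D_tH_a)\bigr]\,ds\,dt.
\end{align*}
The variable in the last expectation is at most $C|H_a|_{s,t}$ in absolute value. By \eqref{H}, the first sum in \eqref{taylor} is $O(\|f\|_*Ln^{-3/2})$.

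\emph{Step 4: the quadratic term.} For $d\times d$ matrices $A,A'$ define the symmetric bilinear product
\[
(A\odot A')^{(i,j),(k,l)}:=A^{ik}A'^{jl}+A^{il}A'^{jk}+A^{jk}A'^{il}+A^{jl}A'^{ik}.
\]
Then
\[
u_t^a\cdot u_t^b=(\eta_t\eta_t^\top\odot c_t)^{ab},\qquad
\mf C_h=\frac n2\,\bar c_h\odot\bar c_h=\int_{I_h}\Bigl(n\int_{t_{h-1}}^tc_sds\Bigr)\odot c_t\,dt.
\]
It\^o's formula and \eqref{xi} therefore give the exact identity
\[
\xi_h^a\xi_h^b-\mf C_h^{ab}=\int_{I_h}\bigl(\xi^a(t)u_t^b+\xi^b(t)u_t^a\bigr)\cdot dW_t+\sqrt n\int_{I_h}(\xi(t)\odot c_t)^{ab}\,dt.
\]
Multiply by $H_{ab}$, take expectations and sum over $a,b$. By \eqref{dual}, H\"older's inequality, Lemma \ref{lem:mom} and \eqref{H}, the first integral contributes at most
\[
2\int_{I_h}\E\Bigl[\mx{\xi(t)}\max_a|u_t^a|\sum_{a,b}|D_tH_{ab}|\Bigr]dt\le C\|f\|_*L^{5/2}n^{-3/2}.
\]
The second integrand consists of four terms $\xi^{a'}(t)c_t^{b'}$, with $a',b'$ determined by $a,b$. For each of them, \eqref{dual} gives
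\[
\E[\xi^{a'}(t)c_t^{b'}H_{ab}]=\int_{t_{h-1}}^t\E\bigl[u_s^{a'}\cdot D_s(c_t^{b'}H_{ab})\bigr]ds.
\]
Since $|c_t^{b'}|+|D_sc_t^{b'}|\le C$, the same estimates bound their total contribution by $C\|f\|_*L^{3/2}n^{-3/2}$. Hence every term in \eqref{taylor} is $O(\|f\|_*L^3n^{-3/2})$.\qed

\section{Proof of Proposition \ref{prop:fac}}\label{app:fac}

By the local property of It\^o integrals, on $\Omega_n(\nu)$ the increments of $Z$ and $X$ agree a.s.\ with those generated by the localized coefficients. We use these coefficients and drop $\nu$. The relation $[Z,X]_1=0$ and \ref{A3} are invoked only on $\Omega_n(\nu)$, and all stochastic orders refer to this event. Write $dZ=dA+dM$ and $dX=d\tilde A+d\tilde M$ for the decompositions into drift and martingale. We apply Lemma \ref{lem:mom} to $(M,\tilde M)$, marking the factor blocks of $\eta$, $c$ and $B$ by a tilde.

\emph{Step 1: drifts.} Drift increments are at most $C/n$, and the realized variances of the martingale coordinates are uniformly $O_p(1)$. By the Schwarz inequality,
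\begin{equation}\label{drift}
\text{removing the drifts changes the realized covariance of }(Z,X)\text{ by }O_p(n^{-1/2})\text{ in }\ell_\infty.
\end{equation}
For $Z$ we need more. Write $\Delta_hA=\alpha_h+e_h$ with $\alpha_h:=\E[\Delta_hA\mid\F_{t_{h-1}}]$. The Clark--Ocone formula, \ref{A2} and the BDG inequality give $\|\mu_t^i-\E[\mu^i_t\mid\F_{t_{h-1}}]\|_{2L}\le C\sqrt{L/n}$ for $t\in I_h$. Hence $\|e_h^i\|_{2L}\le C\sqrt L\,n^{-3/2}$. By the BDG and H\"older inequalities, respectively,
\[
\Bigl\|\sum_h\alpha_h^i\Delta_hM^j\Bigr\|_L\le\frac{C\sqrt L}n,\qquad
\Bigl\|\sum_he_h^i\Delta_hM^j\Bigr\|_L\le\frac{CL}n.
\]
Also $\mx{\rc{A,A}}\le C/n$. It follows that
\begin{equation}\label{ZZ}
\mx{\sqrt n(\rc{Z,Z}-\Sigma_Z)-S}=O_p(L/\sqrt n).
\end{equation}

\emph{Step 2: regression on the factors.} By Lemma \ref{lem:mom}, \eqref{B} and \eqref{drift}, the matrices $\rc{X,X}-\Sigma_X$ and $\tilde B-\int_0^1w_t\tilde c_tdt$ have spectral norm $O_p(r\sqrt{L/n})=o_p(1)$. So \ref{A3} gives, with high probability,
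\begin{equation}\label{XX}
\rc{X,X}\succeq\Sigma_X/2,\qquad\tilde B\preceq2\Sigma_X.
\end{equation}
On this event, $\hat\Sigma_Z$ is the Gram matrix of the residuals from regressing the increments of $Y$ on those of $X$. Subtracting $\beta X$ from $Y$ does not change these residuals. Thus
\[
0\preceq\hat\Sigma_Z=\rc{Z,Z}-\Pi,\qquad\Pi:=\rc{Z,X}\,\rc{X,X}^{-1}\rc{X,Z}\succeq0.
\]
Since $[Z,X]_1=0$, \eqref{xi} and \eqref{drift} show that $\sqrt n\,\rc{X,Z^i}$ differs from
\[
N_i:=\int_0^1\bigl(\eta_t^i\tilde\sigma_t+\tilde\eta_t(\sigma_t^i)^\top\bigr)dW_t\in\R^r
\]
by a vector whose entries are $O_p(1)$, uniformly in $i$. Therefore
\begin{equation}\label{Pi}
n\mx\Pi=n\max_i\Pi^{ii}\le4\max_iN_i^\top\Sigma_X^{-1}N_i+O_p(r).
\end{equation}

\emph{Step 3: self-normalization.} Let $\tau:=\log(dn)$. The quadratic variation matrix $Q_i$ of the integral $N_i$ satisfies
\[
Q_i\preceq2\int_0^1(\eta_t^i)^2\tilde c_tdt+C\tilde B.
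\]
Lemma \ref{lem:mom} with $p=\tau$ gives $\max_i\sup_t(\eta_t^i)^2=O_p(\tau)$. Using also \eqref{XX}, \ref{A3} and the bound on the diagonal of $B$, we obtain, uniformly in $i$,
\begin{equation}\label{Q}
\tau\Id+Q_i\preceq O_p(\tau)\Sigma_X,\qquad\tr Q_i=O_p(r).
\end{equation}
We now use the classical method of mixtures \cite{PLS,APS}. For every $\theta\in\R^r$, the exponential supermartingale gives $\E\exp(\theta^\top N_i-\theta^\top Q_i\theta/2)\le1$. Integrating over $\theta\sim N(0,\tau^{-1}\Id)$ yields
\[
\E\exp\Bigl\{\tfrac12N_i^\top(\tau\Id+Q_i)^{-1}N_i-\tfrac12\log\det(\Id+Q_i/\tau)\Bigr\}\le1.
\]
Here $\log\det(\Id+Q_i/\tau)\le\tr Q_i/\tau$. By Markov's inequality and a union bound, $\max_iN_i^\top(\tau\Id+Q_i)^{-1}N_i=O_p(r/\tau+L)$. Then \eqref{Q} and \eqref{Pi} give $n\mx\Pi=O_p(r+L\tau)$.

Together with \eqref{ZZ}, this proves the first stated order. It is $o_p(L^{-1/2})$ because $r\sqrt{L/n}\to0$ and $L^{13}/n\to0$.\qed

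\section{Proof of Theorem \ref{thm}}

Let $m:=2d^2$, and let $J$ be either $\binom{\Id}{-\Id}$ or $\binom{\mf S^{-1}}{-\mf S^{-1}}$. A vector $x$ lies in the hyperrectangle with corners $y'\le y''$ if and only if $(x,-x)\le(y'',-y')$, and infinite endpoints are reached by monotone limits. So it suffices to prove
\begin{equation}\label{goal}
\sup_{y\in\R^m}|P(JT\le y)-P(G\le y)|\to0,\qquad G:=J\mf V^{1/2}\zeta.
\end{equation}
Fix $\nu$ and let $S$ be as in Proposition \ref{prop:fac}. Constants may depend on $\nu$ but not on $n$.

\emph{Step 1: linearization.} On $\Omega_n(\nu)$, conditions \ref{A1}, \ref{B1} and \ref{B2} bound $\mx{\Sigma_Z}$, $\opn{\Theta_Z}$ and $\opn J$ by a constant. The first two conditions on $\lambda_n$ imply $r\sqrt{L/n}\to0$, so Proposition \ref{prop:fac} applies. With Lemma \ref{lem:mom} it gives $\mx{\hat\Sigma_Z-\Sigma_Z}=O_p(\sqrt{L/n})=o_p(\lambda_n)$ on $\Omega_n(\nu)$. Hence Lemma \ref{lem:lasso} applies with high probability on this event, and its remainder satisfies $\sqrt n(s(\Theta_Z)\vee1)\lambda_n^2=o_p(L^{-1/2})$. Using Proposition \ref{prop:fac} once more, we get
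\begin{equation}\label{lin}
\mx{JT+J(\Theta_Z\otimes\Theta_Z)S}=o_p(L^{-1/2})\qquad\text{on }\Omega_n(\nu).
\end{equation}

\emph{Step 2: the weights.} Call a family of variables $F\in\mathbb D_{2,\infty}$ \emph{regular} if $|F|_{s,t}$ is bounded by one constant, independent of $n$. Regularity is preserved by sums and products of boundedly many terms, by averages, and by composition with a fixed smooth function on $\R$. By \ref{B1}, the entries of $\Sigma_Z(\nu)$ and $\mf C(\nu)$ are regular.

Let $\Sigma_j$ be the principal submatrix of $\Sigma_Z(\nu)$ indexed by $\mathcal N_j$. On $\Omega_n(\nu)$, the relation $\Sigma_Z\Theta_Z=\Id$ shows that $\Theta_Z^{ij}=(\Sigma_j^{-1})^{ij}$ for $i\in\mathcal N_j$. On this event $\Sigma_Z\succeq\Id/\opn{\Theta_Z}$, so also $\det\Sigma_j\ge1/C$. By Cramer's rule, $\Theta_Z^{ij}$ is there a regular variable divided by $\det\Sigma_j$. Replace $1/x$ by a smooth function on $\R$ that agrees with it on $[1/C,\infty)$. This produces a regular variable on all of $\Omega$ that equals $\Theta_Z^{ij}$ on $\Omega_n(\nu)$. For $i\notin\mathcal N_j$ we take zero.

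Each $\mf V^{aa}$ is a sum of boundedly many products of entries of $\Theta_Z$ and $\mf C$, and it is at least $1/C_\nu$ on $\Omega_n(\nu)$. Modifying $x^{-1/2}$ in the same way gives a regular variable equal to $1/\mf S^{aa}$ on that event. We thus obtain a matrix $\Xi$ with regular entries such that
\[
\Xi=-J(\Theta_Z\otimes\Theta_Z)\qquad\text{on }\Omega_n(\nu),
\]
and each row of $\Xi$ is supported on a non-random set of bounded size. So \eqref{reg} holds for $\sigma(\nu)$ and $\Xi$. Put $G':=\Xi\mf C(\nu)^{1/2}\zeta$. On $\Omega_n(\nu)$, the vectors $G$ and $G'$ have the same centered Gaussian law given $\F$, with all variances at least $1/C$.

\emph{Step 3: smoothing.} Fix $\delta\in(0,1)$ and put $\epsilon:=\delta/\sqrt L$ and $\theta:=2\epsilon^{-1}\log m$. Let $\chi:\R\to[0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $y\in\R^m$ define
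\[
f(x):=\chi(\phi(x)/\epsilon),\qquad\phi(x):=\theta^{-1}\log\sum_{k=1}^me^{\theta(x^k-y^k)}.
\]
Since $0\le\phi(x)-\max_k(x^k-y^k)\le\epsilon/2$, we have $1_{\{x\le y\}}\le f(x)\le1_{\{x\le y+\epsilon\}}$. The partial derivatives $\phi_k$ are non-negative, sum to one, and satisfy $\partial_l\phi_k=\theta\phi_k(1_{\{k=l\}}-\phi_l)$. Hence $\one{\nabla^j\phi}\le C\theta^{j-1}$ for $j\le3$, and $\|f\|_*\le C\epsilon^{-1}\theta^2\le C\delta^{-3}L^{7/2}$. Proposition \ref{prop:comp} and \ref{A4} now give, uniformly in $y$,
\[
|\E f(\Xi S)-\E f(G')|\le C\delta^{-3}L^{13/2}/\sqrt n\to0.
\]
Let $\pi_n:=P(\Omega_n(\nu)^c)$. We apply in turn \eqref{lin}, the last display, and Nazarov's inequality conditionally on $\F$. Uniformly in $y$,
\begin{align*}
P(JT\le y)&\le P(\Xi S\le y+\epsilon)+\pi_n+o(1)\\
&\le P(G'\le y+2\epsilon)+\pi_n+o(1)\\
&\le P(G\le y)+C\delta+2\pi_n+o(1).
\end{align*}
The same argument with $y-\epsilon$ and $y-2\epsilon$ gives the matching lower bound. Letting $n\to\infty$, then $\delta\to0$, and finally $\nu\to\infty$ proves \eqref{goal}.\qed

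\end{document}
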